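# Proportional representation is hard in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skowron, Yu, Faliszewski and Elkind left three cases of Monroe's rule open: the utilitarian Borda rule on single-peaked elections, the utilitarian rule on narcissistic single-crossing elections, and the egalitarian rule on single-crossing elections. We prove that all three are NP-hard. The first two follow from one stronger theorem about voters and candidates on the real line. We also prove that Harmonic Borda and Proportional Approval Voting are NP-hard under single-crossing preferences, although both are polynomial under single-peaked preferences.

## 1. Background and results

### Definitions

An election has $m$ candidates and $n$ voters with strict rankings. The Borda cost $\operatorname{cost}(v,c)$ is the number of candidates that $v$ prefers to $c$.

A *Monroe assignment* selects $k$ winners and assigns every voter to one of them, so that each winner receives $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ voters. The *utilitarian* rule minimizes total cost, and the *egalitarian* rule minimizes maximum cost. Chamberlin–Courant (CC) omits the load constraint.

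For weights $w_1\ge w_2\ge\cdots\ge0$, put $H(s)=w_1+\dots+w_s$. The *$w$-Borda rule* chooses a $k$-set $W$ minimizing $\sum_v\sum_j w_j\operatorname{cost}(v,c_{v,j})$, where $c_{v,j}$ is $v$'s $j$-th favourite member of $W$. For approval ballots $A_v$, the *$w$-Thiele rule* maximizes $\sum_vH(|W\cap A_v|)$. The weights $w_j=1/j$ give *Harmonic Borda* and *Proportional Approval Voting* (PAV).

An election is:

- *single-crossing* if the voters can be ordered so that each pair of candidates changes order at most once;
- *single-peaked* if the candidates can be ordered so that every prefix of every ranking is an interval;
- *1-Euclidean* if voters and candidates are real numbers and voters rank by distance;
- *narcissistic* if every candidate is ranked first by some voter.

Every 1-Euclidean election is both single-peaked and single-crossing.

### Previous results

CC is polynomial on single-peaked [2] and single-crossing [1] elections. Egalitarian Monroe is polynomial on single-peaked elections [2], with faster algorithms on subdomains [1, 3].

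Utilitarian Borda–Monroe is NP-hard on single-crossing elections [1]. On single-peaked elections, hardness was known only for specially constructed non-Borda costs [2].

Approval-based Monroe is polynomial if each voter approves an interval of candidates [2], or if each candidate is approved by an interval of voters [4]. The latter result does not cover single-crossing rankings, because the voters who rank a candidate in their top $t$ need not be consecutive.

All $w$-Borda and $w$-Thiele rules are polynomial under single-peaked preferences [5]. Work from 2026 extends the Thiele result to voter-interval ballots [6], and to voter-candidate-interval and linearly consistent ballots [7].

This account is from memory. To my knowledge, the following results are new.

### New results

**Theorem 1.** Utilitarian Borda–Monroe is NP-hard on narcissistic 1-Euclidean elections. On this domain it is also W[2]-hard with parameter $k$, and it has no $f(k)(n+m)^{o(k)}$-time algorithm unless the Exponential Time Hypothesis (ETH) fails.

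**Theorem 2.** Egalitarian Monroe is NP-hard on single-crossing elections, for Borda costs and hence for every strictly increasing dissatisfaction function.

**Theorem 3.** Let $1=w_1>w_2>\cdots>0$ be rationals, with $w_j$ computable in time $\operatorname{poly}(j)$ and $w_j-w_{j+1}\ge1/\operatorname{poly}(j)$. Then $w$-Borda is NP-hard on single-crossing elections, and $w$-Thiele is NP-hard when the ballots are prefixes of single-crossing rankings. This includes Harmonic Borda and PAV.

These theorems complete the following table.

| Rule | Narcissistic 1-Euclidean | Single-peaked | Single-crossing |
|---|---|---|---|
| CC | P | P | P |
| Utilitarian Borda–Monroe | **NP-hard (new)** | **NP-hard (new)** | NP-hard |
| Egalitarian Monroe | P | P | **NP-hard (new)** |
| Harmonic Borda | P | P | **NP-hard (new)** |

Section 5 complements Theorem 2 with a 2-approximation.

The three proofs rely only on the standard hardness of Set Cover and Independent Set [8], and on that of planar monotone 3-SAT [9]. Notation is local to each section.

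## 2. Utilitarian Monroe on the line

We reduce from Set Cover: given $S_0,\dots,S_{q-1}\subseteq\{1,\dots,u\}$ and $1\le h\le q$, do $h$ of the sets, with repetition allowed, cover all elements? This problem is NP-hard and W[2]-hard in $h$. Under ETH it has no $f(h)(q+u)^{o(h)}$-time algorithm [8]. Our election has polynomial size and $k=h+1$, so all three conclusions transfer.

We break distance ties in favour of the candidate on the right. Shifting all voters slightly to the right gives the same rankings without ties. For $v<c$,

$$\operatorname{cost}(v,c)=\#\{\text{candidates in the open interval }(2v-c,\ c)\}.\tag{1}$$

The idea is to make the relevant reflection points $2v-c$ distinct. Candidates placed between these points can then encode an arbitrary incidence matrix.

### Candidates

Put
$$K=q^2+2,\quad \Lambda=Kkq,\quad D=\Lambda+q,\quad X=4^{k+1}q,\quad Z=(u+1)X.$$

**Towns.** For $1\le j\le k$, town $j$ consists of the candidates $c_{j,s}=4^jq+s$ with $0\le s<q$. Number them from left to right by $\iota(c_{j,s})=(j-1)q+s$. All other candidates will have nonpositive coordinates, so a voter located in a town ranks that whole town first.

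Let $\rho(s)\in[0,q^2]$ be the total cost of $c_{j,s}$ to $q$ voters, one at each candidate of town $j$. It does not depend on $j$. Define the *price*
$$\pi(c_{j,s})=K\iota(c_{j,s})+q^2-\rho(s).$$
The price increases by at least $2$ from each town candidate to the next, and $\iota\le\pi\le\Lambda-2$.

For an element $e\in\{1,\dots,u\}$, put $g(e,c_{j,s})=0$ if $j\le h$ and $e\in S_s$, and $g(e,c_{j,s})=1$ otherwise. Put $g(0,c)=0$.

**Wall.** Place $D$ distinct candidates in $[-1,0]$.

**Ruler.** For $0\le e\le u$ and a town candidate $c$, define
$$y(e,c)=-Z-eX-c,\qquad R(e,c)=e\Lambda+\pi(c)-\iota(c)+g(e,c).$$
As $(e,c)$ increases lexicographically, $y(e,c)$ strictly decreases inside $(-2Z,-Z)$, while $R(e,c)$ is nonnegative and nondecreasing. We can therefore place at most $(u+1)\Lambda$ distinct candidates in $(-2Z,-Z)$ so that exactly $R(e,c)$ of them lie to the right of each $y(e,c)$.

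Let $M$ be the total number of wall and ruler candidates.

### Voters

**Testers.** Put $v_e=-(Z+eX)/2$. Place one voter at each of $v_1,\dots,v_u$, and $(h-1)u$ voters at $v_0$. Since $2v_e-c=y(e,c)$, equation (1) gives, for every town candidate $c$,
$$\operatorname{cost}(v_e,c)=D+e\Lambda+\pi(c)+g(e,c).\tag{2}$$

**Outsiders.** Place one voter at each wall or ruler candidate. By (1), a town candidate $c$ costs $D+\iota(c)$ to a wall voter and $M+\iota(c)$ to a ruler voter.

**Locals.** In each town, place $u$ voters at every candidate and $A$ *core* voters at each of the two ends. In addition:

- in each town $j\le h$, place $M$ voters at the left end and $M+uK$ at the right end;
- in town $k$, place $M+uK+u$ voters at the right end.

The number $T$ of non-core voters in the election does not depend on $A$. Set $A=Tm$.

Let $L=2A+uq+2M+uK+u$. Each town $j\le h$ has $L-u$ locals, and town $k$ has $L-M$. There are $hu$ testers and $M$ outsiders, so $n=kL$. The election is narcissistic and is constructible in polynomial time.

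### Correctness

Suppose $W$ has one winner in each town. Its *canonical assignment* is as follows.

- Locals go to their own town's winner.
- Outsiders go to the winner of town $k$.
- Each tester $v_e$ with $e\ge1$ goes to a winner in towns $1,\dots,h$ minimizing $g(e,\cdot)$.
- The testers at $v_0$ fill the remaining places.

Each of the first $h$ towns receives exactly $u$ testers, so every load is $L$.

**Claim 1.** Every optimal committee has one winner in each town.

*Proof.* A canonical assignment costs at most $kA(q-1)+Tm$.

Suppose a committee misses $d\ge1$ towns. At most $d$ towns then have several winners, so at least $k-2d$ have exactly one. The core voters of a town with exactly one winner pay at least $A(q-1)$ in total. Those of a missed town pay at least $2Aq$. The total cost is therefore at least
$$(k-2d)A(q-1)+2dAq=kA(q-1)+2dA,$$
which exceeds the canonical bound. ∎

**Claim 2.** If $W$ has one winner in each town, its canonical assignment is optimal for $W$.

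*Proof.* Replace each cost by the *reduced cost* $\operatorname{cost}(v,c)-\pi(c)$. This changes the value of every Monroe assignment to $W$ by the same amount. We show that the canonical assignment minimizes each voter's reduced cost separately.

For testers this follows from (2). For outsiders it holds because $\iota-\pi$ is decreasing.

For a local, a winner in a town to her left has higher cost and lower price than her own winner. If $c$ is in a town to her right, then $2v-c<-1$, so she prefers the entire wall to $c$. Its reduced cost is thus at least $D-\Lambda=q$. Her own winner's reduced cost is at most $q-1$. ∎

Now let $W=\{c_{1,s_1},\dots,c_{k,s_k}\}$. For $j\le h$, the cost of the locals of town $j$, plus the price terms in (2) for its $u$ testers, is
$$(A+M)(q-1)+uK(q-1-s_j)+u\rho(s_j)+u\pi(c_{j,s_j}).$$
By the definition of $\pi$, this does not depend on $s_j$. The $g$-terms in (2) count uncovered elements. All remaining terms are constant or depend only on $s_k$.

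Hence the optimal cost for $W$ is
$$\Gamma(s_k)+\bigl|\{1,\dots,u\}\setminus(S_{s_1}\cup\dots\cup S_{s_h})\bigr|$$
for a polynomial-time computable function $\Gamma$. The Monroe optimum is at most $\min_s\Gamma(s)$ exactly when a cover exists. This proves Theorem 1. ∎

## 3. Egalitarian Monroe on single-crossing elections

In an *interval election*, each voter and candidate is a closed real interval, possibly a point. A voter approves the candidates she intersects. This is the voter-candidate-interval domain of [10]. A Monroe assignment is *perfect* if every voter approves her representative.

**Theorem 4.** Deciding whether an interval election has a perfect Monroe assignment is NP-complete, even when $k$ divides $n$.

Membership in NP is clear. For hardness, we encode a formula as a program on a list of integers (§3.1). Running the program with two stacks gives two nested families of intervals (§3.2). One family becomes candidates and the other becomes voters (§3.3). We then deduce Theorem 2 (§3.4).

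### 3.1 From formulas to tape programs

A *tape* is a list of integers, initially $(0)$. A *program* is a fixed sequence of instructions, each applied at a specified place on the tape. There are two kinds.

- **Merge.** Take one entry or two adjacent entries $x_i$, with specified offsets $w_i\in\{0,-1\}$. Replace them by a specified number, one or two, of copies of any integer $z\ge\max_i(x_i+w_i)$.
- **Separate.** Replace adjacent entries $(x,y)$ by any integers $(x',y')$ with $x'\ge x$, $y'\ge y$ and $x'\ne y'$.

The last instruction is a merge that leaves a single entry. A run is *accepting* if this entry is $0$. It is *small* if all entries always lie in $\{0,1,2\}$.

We use planar monotone rectilinear 3-SAT, which is NP-complete [9]. Each clause has at most three literals, either all positive or all negative. The input includes a noncrossing drawing with the variables in order on a horizontal line. Each clause is a horizontal segment joined vertically to its variables, with positive clauses above the line and negative clauses below.

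Order the clauses of each sign by distance from the line. Planarity gives:

> **(∗)** A variable strictly between the first and last variables of a clause occurs in no later clause of the same sign.

**Lemma 5.** From such a formula one can construct, in polynomial time, a program with the following properties. If the formula is satisfiable, the program has a small accepting run. If the program has any accepting run, the formula is satisfiable.

*Proof.* We use five macros.

| Macro | Implementation | Guarantee in every run |
|---|---|---|
| COPY$(x)$ | merge with offset $0$ and two outputs | outputs $\ge x$ |
| MAX$(x,y)$ | merge with offsets $0,0$ | output $\ge\max(x,y)$ |
| DROP $x$ beside $y$ | merge with offset $-1$ on $x$ and $0$ on $y$ | output $\ge y$ |
| MIN$(x,y)$ | separate, then merge with offsets $-1,-1$ | output $\ge\min(x,y)$ |
| GUESS$(x)$ | COPY, then separate | distinct outputs, both $\ge x$ |

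The guarantee for MIN holds because distinct integers satisfy $\max(x',y')-1\ge\min(x',y')$. All five macros preserve nonnegativity.

On inputs in $\{0,1\}$, the first four macros have small runs attaining their bounds exactly. GUESS$(0)$ can produce either $(0,1)$ or $(1,0)$.

A sixth macro, PASS, moves an entry $e$ past its right neighbour $x$. It applies COPY, MAX, GUESS and MIN in turn:
$$(e,x)\to(e,e,x)\to(e,\max(e,x))\to(y,\bar y,\max(e,x))\to\bigl(y,\min(\bar y,\max(e,x))\bigr).$$
Call its actual outputs $(x',e')$. On nonnegative inputs it has three properties.

1. In every run, $e'\ge e$.
2. If $e'=0$ and $x'=0$, then $x=0$. Indeed, $y=0$ forces $\bar y\ge1$, while $e'\ge\min(\bar y,x)$.
3. If $e=0$ and $x\in\{0,1\}$, a small run outputs $(x,0)$. Choose $y=x$ and $\bar y=1-x$.

**The program.** The value $0$ will mean "true". Apply GUESS to the initial entry, copy both outputs, and apply MIN to the two middle entries. This gives $(x_1,z,\bar x_1)$. Repeat on $z$ for each further variable, and finally drop $z$. The tape now has entries labelled by the literals
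$$x_1,\dots,x_p,\bar x_p,\dots,\bar x_1.$$

Process the clauses of each sign in the order above. For each clause:

- Drop all entries between its extreme literals that do not belong to it.
- Copy its extreme literals. Apply MIN to combine the inner copies and the middle literal, if there is one. For a one-literal clause, simply take one copy. Call the result a *flag*.
- Use PASS to move the flag to the right of all literal entries.

By (∗), no literal needed later is removed. At the end, drop all literal entries and combine the flags with MAX.

**Completeness.** Given a satisfying assignment, guess its values and use the exact small runs above. Every flag is $0$, so the run accepts.

**Soundness.** Consider any accepting run. Flags are nonnegative and never decrease, so every flag is $0$ throughout its life.

Declare a variable true if the first output of its original GUESS is $0$. The two outputs are distinct, so initially every literal entry of value $0$ represents a true literal. COPY and DROP preserve this statement, and so does PASS, by property 2.

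Each flag was $0$ when created. By the guarantees for COPY and MIN, its clause contains a true literal. ∎

### 3.2 From programs to tokens

Store the tape in two stacks that meet at a movable head. The *red* stack holds the entries left of the head, and the *blue* stack holds those to its right. The program then becomes a polynomially long sequence of steps of three types.

- A head move pops an entry from one stack and pushes it onto the other.
- A merge pops its inputs from the red stack and pushes its outputs there.
- A separation pops one entry from each stack and pushes one onto each.

Push the initial entry onto the red stack at time $0$, and perform the steps at times $2,4,\dots,N$. Call the separation times *switches*. They are even and lie strictly between $0$ and $N$.

An entry pushed at time $i$ and popped at time $j$ gives an *arc* $(i,j)$ in the colour of its stack. Its weight $w(i,j)$ is the relevant offset if step $j$ is a merge, and $0$ otherwise.

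In both colours, add the arc $(0,N)$ with weight $0$ and all *unit arcs* $(i-1,i)$ with weight $-2$. Among parallel arcs of one colour, keep only one of largest weight. By the stack discipline, arcs of one colour do not cross: there are no two arcs $(i,j)$, $(i',j')$ with $i<i'<j<j'$.

Consider this system in integers $a_0,\dots,a_N,b_0,\dots,b_N$:
$$
\begin{aligned}
&a_0=b_0=a_N=b_N=0,\\
&a_j-a_i\ge w(i,j)\quad\text{for red arcs},\\
&b_j-b_i\ge w(i,j)\quad\text{for blue arcs},\\
&a_i\ne b_i\ \text{ at switches},\qquad a_i=b_i\ \text{ at all other times}.
\end{aligned}\tag{3}
$$

A small accepting run gives a solution. At a separation, let $(a_i,b_i)$ be its two outputs. At any other step, let both equal the value pushed. At odd times, let both be $0$. Smallness ensures the unit-arc constraints.

Conversely, a solution gives an accepting run. The solution may increase a value during a head move, but we can ignore such increases, since an instruction's inputs only impose lower bounds on its outputs.

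Thus (3) is solvable exactly when the formula is satisfiable.

In each colour, the arcs form a tree under containment. Its leaves are the unit arcs, and we call the other arcs *long*. Each long arc is tiled by its children, of which there are at least two.

Working upwards, raise each long arc's weight to the sum of its children's weights whenever that sum is larger. The new constraints are implied by the old ones. All weights remain nonpositive, so the root keeps weight $0$.

For a long arc $e=(i,j)$, define
$$\mu(e)=w(e)-\sum_{e'\text{ child of }e}w(e')\ge0,\qquad I_e=[i+1,j].$$
Summing over the long arcs of the same colour contained in $e$ gives
$$\sum_{e'\subseteq e}\mu(e')=w(e)+2(j-i).\tag{4}$$
In particular, $\mu$ sums to $2N$ in each colour.

Call the integers $1,\dots,N$ *cells*. A nonnegative integer vector $r$ on the cells is *feasible* for a colour if
$$\sum_i r_i=2N,\qquad \sum_{i\in I_e}r_i\ge\sum_{e'\subseteq e}\mu(e')\quad\text{for all long arcs }e\text{ of that colour}.\tag{5}$$

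Equivalently, one can place $\mu(e)$ tokens in cells of $I_e$, for each such $e$, so that cell $i$ receives exactly $r_i$ tokens. A placement clearly implies (5). For the converse, place the tokens from the bottom of the tree upwards. Condition (5) always leaves enough room, and the totals agree.

Substitute $r_i=a_i-a_{i-1}+2$ and $s_i=b_i-b_{i-1}+2$. By (4), system (3) is solvable exactly when the following holds.

> **(T)** There are a red-feasible $r$ and a blue-feasible $s$ such that
> $$r_i-s_i=-(r_{i+1}-s_{i+1})\ne0$$
> for each switch $i$, and $r_j=s_j$ in every cell outside the switch pairs $\{i,i+1\}$.

The switch pairs are disjoint because switches are even.

### 3.3 From tokens to an interval election

Put $L=2N+1$. The candidates are:

- an *arc candidate* with interval $I_e$ for each long red arc $e$;
- two *point candidates*, at $i$ and $i+1$, for each switch $i$.

There are three kinds of voters.

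- **Ballast voters.** For each long red arc $e$, choose an endpoint $g$ shared by two consecutive children. Place $L-\mu(e)$ voters at the point $g+\frac12$. They approve exactly the candidates of $e$ and its ancestors.
- **Token voters.** For each long blue arc $e$, create $\mu(e)$ voters with interval $I_e$.
- **Switch voters.** For each switch $i$, create one voter at $i$, one at $i+1$, and $L-2$ with interval $[i,i+1]$.

Let $k$ be the number of long red arcs plus the number of switches. Since $\mu$ sums to $2N$ in both colours, there are exactly $kL$ voters.

**Lemma 6.** This election has a perfect Monroe assignment if and only if (T) holds.

*Proof.* Suppose (T) holds. Elect every arc candidate and give it its own ballast voters. The candidate of $e$ has $\mu(e)$ places left. Distribute these places among the cells according to $r$, and distribute the token voters according to $s$, each within the appropriate interval.

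For each switch, name its cells $x,y$ so that $d=r_x-s_x>0$. Then $d\le2N=L-1$. Elect the point candidate at $y$, which creates $L$ places there. Put $d$ of the switch's voters at $x$ and $L-d$ at $y$. Their intervals permit this.

Every cell now has equally many voters and places. Matching them within each cell gives a perfect assignment.

Conversely, take a perfect assignment. Let $U$ be any set of long red arcs closed under taking ancestors. Its ballast voters number $L|U|-\mu(U)$ and approve only candidates of $U$.

First take $U$ to be all long red arcs. Since $\mu(U)=2N<L$, every arc candidate must be elected. Together they represent exactly $2N$ non-ballast voters. Each switch has $L>2N$ voters, so at least one of its point candidates is elected. By the choice of $k$, exactly one is.

Put each non-ballast voter in a cell common to her interval and her representative's interval. Such a cell exists because both intervals have integer endpoints. Let $r_i$ count the voters in cell $i$ represented by arc candidates, and let $s_i$ count the token voters there. The vector $s$ is blue-feasible by construction.

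To check $r$, fix a long red arc $e$, and let $U$ consist of the long red arcs not contained in $e$. This set is closed under ancestors, so its candidates represent at most $\mu(U)$ non-ballast voters. The other arc candidates therefore represent at least
$$2N-\mu(U)=\sum_{e'\subseteq e}\mu(e')$$
non-ballast voters, all placed in $I_e$. So $r$ is red-feasible.

Outside the switch pairs, every placed voter is a token voter represented by an arc candidate. Hence $r_i=s_i$ there.

In a switch pair, let $y$ be the cell of the elected point candidate, and let $x$ be the other cell. Let $d$ be the number of switch voters placed at $x$. The voter whose interval is $\{x\}$ ensures $d\ge1$. Counting the voters in the two cells gives
$$r_x=s_x+d,\qquad r_y+L=s_y+(L-d).$$
This is (T). ∎

The construction has polynomial size, so Theorem 4 follows.

### 3.4 From intervals to single-crossing rankings

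Take an interval election with candidate set $C$, $|C|=m$, and $n=kL$ voters. For a candidate $c$ with centre $z_c$ and radius $\rho_c$, put
$$f_c(x)=|x-z_c|-\rho_c.$$
A voter with centre $x$ and radius $\rho$ approves $c$ exactly when $f_c(x)\le\rho$. Let her rank the candidates by increasing $f_c(x)$, using a tie-breaking order common to all voters. Her approval set is then a prefix of her ranking.

Each difference $f_c-f_{c'}$ is monotone in $x$. So the rankings are single-crossing when the voters are numbered $1,\dots,n$ by their centres.

It remains to equalize the prefix lengths. We adapt the padding idea of [1]. Put $t=(n+1)m$, and add ordered sets $P$ and $Q$ of $t$ new candidates each. If voter $i$ approves $\ell_i$ candidates, set
$$q_i=im,\qquad p_i=t-im-\ell_i.$$
Both lie in $[0,t]$. The sequence $q_i$ is increasing and $p_i$ is nonincreasing. Give voter $i$ the ranking
$$P[1..p_i]\succ Q[1..q_i]\succ(\text{her ranking of }C)\succ\text{rest of }Q\succ\text{rest of }P.$$
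The members of $C$ in her top $t$ are exactly those she approves.

Prepend $tL$ voters ranking $P\succ C\succ Q$, with $C$ ordered as by voter $1$. Append $tL$ voters ranking $Q\succ C\succ P$, with $C$ ordered as by voter $n$.

Each member of $P$ falls past $C\cup Q$ once, and each member of $Q$ rises past $C$ once. The orders within $P$ and $Q$ never change. The profile is therefore single-crossing.

Ask for $k+2t$ winners, so that the load is still $L$. If every voter is represented within her top $t$, the prepended voters fill all of $P$ and the appended voters fill all of $Q$. What remains is a perfect assignment of the original election. Conversely, every perfect assignment extends in this way.

Hence the egalitarian Borda optimum is at most $t-1$ exactly when a perfect assignment exists. This proves Theorem 2. ∎

## 4. Harmonic Borda and PAV

We use the prefix decomposition that also underlies [5]. Minimizing the $w$-Borda cost is equivalent to maximizing the *score*
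$$F(W)=\sum_v\sum_{r=1}^mH(|W\cap\operatorname{top}_r(v)|)=\sum_v\sum_{j=1}^kw_j\bigl(m-\operatorname{cost}(v,c_{v,j})\bigr).\tag{6}$$
If each voter is replaced by $m$ copies approving her $m$ prefixes, then $F$ becomes the $w$-Thiele score. It therefore suffices to prove the first assertion of Theorem 3.

We reduce from Maximum Independent Set on a graph $G$ with vertices $1,\dots,k$, where $k\ge2$. The committee size is $k$. Put $\delta=\min_{j\le k}(w_j-w_{j+1})$. Then $1/\delta$ is polynomially bounded and $w_k\ge\delta$.

### The profile

Create a pair of *real* candidates $x_i,y_i$ for each vertex. The first voter ranks
$$x_1\succ y_1\succ x_2\succ y_2\succ\dots\succ x_k\succ y_k,$$
and the last voter has the reverse ranking.

Between them, reverse the order of the pairs by adjacent swaps, swapping every two pairs once and keeping $x_i\succ y_i$. Suppose pairs $i<j$ are swapped while $d$ pairs lie above them. If $ij$ is an edge, insert
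$$\left\lceil\frac{k+1}{w_{d+1}-w_{d+2}}\right\rceil$$
voters with the intermediate ranking $\cdots x_i\succ x_j\succ y_i\succ y_j\cdots$. This profile is single-crossing.

We will add two sets of dummies, $P$ and $Q$, each with a fixed internal order.

- The first voter interleaves $P$ with the real candidates and ranks $Q$ last.
- The middle voters rank the real candidates, then $P$, then $Q$.
- The last voter interleaves $Q$ with the real candidates and ranks $P$ last.

Every such extension is single-crossing. For committees of real candidates, inserting a dummy after a real candidate $c$ in the first or last ranking has a simple effect on (6). Up to a constant, it adds one more copy of the term for that voter's prefix ending at $c$.

### Step 1: encode the graph

Call $W$ a *transversal* if it contains one candidate from each pair. For a transversal, let $z_i=1$ if $x_i\in W$, and $z_i=0$ otherwise.

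A prefix that splits at most one pair contributes an affine function of $z$. The only other prefixes are those ending in $x_i,x_j$ in the ranking of a voter for edge $ij$. Each contributes
$$H(d+z_i+z_j)=H(d)+w_{d+1}(z_i+z_j)-(w_{d+1}-w_{d+2})z_iz_j.$$
Thus, on transversals,
$$F=\text{constant}+\sum_i\lambda_iz_i-\sum_{ij\in E(G)}\gamma_{ij}z_iz_j,\qquad\gamma_{ij}\ge k+1,\tag{7}$$
where the $\lambda_i$ are polynomially bounded and computable in polynomial time.

A dummy after $x_i$ in the first ranking raises $\lambda_i$ by $w_i$. A dummy after $y_i$ in the last ranking lowers it by $w_{k-i+1}$. These step sizes lie in $[\delta,1]$, so polynomially many insertions bring every $\lambda_i$ into $[k,k+1)$.

The vertex set $\{i:z_i=1\}$ of a maximizer of (7) is now independent, since removing an endpoint of a selected edge increases the score. An independent set of size $s<k$ contributes at most $ks+s<k(s+1)$, whereas any larger independent set contributes at least $k(s+1)$. So every best transversal gives a maximum independent set.

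### Step 2: force a transversal

Let $S$ be a polynomially bounded upper bound on all current scores. Choose a polynomially bounded integer $A$ with $A\delta-1>S$. For each $1\le j<k$, insert

- $\alpha_j=\lceil A/w_j\rceil$ dummies after $y_j$ in the first ranking;
- $\beta_j=\lceil A/w_{k-j}\rceil$ dummies after $x_{j+1}$ in the last ranking.

Suppose a committee of real candidates has $s_j$ members in the first $j$ pairs. Up to a constant, its score increases by $\sum_j\phi_j(s_j)$, where
$$\phi_j(s)=\alpha_jH(s)+\beta_jH(k-s).$$
The function $\phi_j$ is concave. Since $w_{i+1}/w_i\le1-\delta$ for $i\le k$,
$$\phi_j(j)-\phi_j(j-1)=\alpha_jw_j-\beta_jw_{k-j+1}\ge A\delta-1>S,$$
$$\phi_j(j)-\phi_j(j+1)=\beta_jw_{k-j}-\alpha_jw_{j+1}\ge A\delta-1>S.$$
Every best committee of real candidates therefore has $s_j=j$ for all $j$, so it is a transversal. Score differences between transversals are unchanged.

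### Step 3: exclude the dummies

Let $B$ be a polynomially bounded upper bound on the $w$-Borda cost of every committee of real candidates. Add $\lfloor B/\delta\rfloor+1$ further dummies to each of $P$ and $Q$, below all real candidates in every ranking. The costs of real committees do not change.

The last voter ranks every member of $P$ below all of $Q$, and the first voter ranks every member of $Q$ below all of $P$. Since $w_k\ge\delta$, any committee containing a dummy costs more than $B$.

Every optimal committee is therefore a transversal encoding a maximum independent set. The election has polynomial size. This proves Theorem 3. ∎

## 5. An approximation for egalitarian Monroe

Chen, Hatschka and Simola [4] give a polynomial-time algorithm that finds a perfect Monroe assignment, if one exists, when each candidate's approvers are consecutive in an ordering of the voters. It yields a positive counterpart to Theorem 2.

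**Proposition 7.** Egalitarian Borda–Monroe has a polynomial-time 2-approximation on single-crossing elections.

*Proof.* Fix $\tau\in\{0,\dots,m-1\}$. Let each candidate $c$ be approved by all voters from the first to the last one for whom $c$ costs at most $\tau$. If there is no such voter, nobody approves $c$.

If a voter in this interval prefers $c'$ to $c$, then by single-crossingness so does one of the two end voters. Hence $c$ costs at most $2\tau$ to each of its approvers.

Use [4] to find the least $\tau$ that admits a perfect assignment. An optimal assignment is perfect for $\tau=\mathrm{OPT}$, so the assignment found has maximum cost at most $2\,\mathrm{OPT}$. ∎
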